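\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\s{\mathfrak s}
\def\cc{\mathfrak c}
\def\e{\mathfrak e}
\def\ff{\mathfrak f}
\def\uu{\mathfrak u}
\def\su{\mathfrak{su}}
\def\so{\mathfrak{so}}
\def\usp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf $\cN=4$ Superconformal Gaugings of Curved Cones\\[1mm] in Three Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A three-dimensional Chern--Simons gauged sigma model on a hyperk\"ahler cone is $\cN=4$ superconformal when its moment map obeys a quadratic constraint. The general solution is known for flat targets. We give the general solution for the cone over every homogeneous 3-Sasakian manifold, and hence, by the recent proof of the LeBrun--Salamon conjecture, over every complete regular one. The classical series reduce to Lie superalgebras. For the exceptional cones the constraint is equivalent to a single sum rule, which we solve. We also prove that a complete base admitting a solution with levels of one sign is covered by a homogeneous one, which classifies these models without any regularity assumption. As a byproduct, the complexified gauge algebra of a semisimple gauging of maximal three-dimensional supergravity is one of five.
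\end{abstract}

\tableofcontents

\section{Introduction}

Bergshoeff, Cecotti, Samtleben and Sezgin \cite{BCSS} determined when a Chern--Simons gauged sigma model in three dimensions has $\cN$-extended superconformal symmetry. The target must be a cone of the appropriate holonomy, the gauge group must act on its base $B$, and the $\boxplus$ component of the $T$-tensor must vanish. The last condition is empty for $\cN\le3$, while for $\cN\ge5$ the target is flat. Curvature and a nontrivial constraint therefore meet only at $\cN=4$, and there the constraint was left unsolved.

For flat targets the solutions are Lie superalgebras, as shown by Gaiotto and Witten \cite{GW} and extended to twisted hypermultiplets in \cite{HLLLP}. For curved targets one has examples: hyperk\"ahler quotients of flat models \cite{GW}, cotangent bundles of flag manifolds \cite{KS,FGGV}, and Higgs branches of class S theories \cite{ATT}. The absence of a classification was pointed out in \cite{KLL}, and we are not aware of one since. Our aim is to replace the criterion of \cite{BCSS} by explicit and exhaustive lists. We obtain two results.
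\begin{itemize}
\item For every homogeneous base we find all solutions, with arbitrary gauge algebra, abelian factors included, and arbitrary signs of the levels. By \cite{OAI,HLW} this covers every complete base whose quaternionic K\"ahler quotient is a smooth manifold.
\item For an arbitrary complete base we find all solutions with semidefinite embedding tensor, in particular all those with simple gauge group. Their existence forces the universal cover of the base to be homogeneous.
\end{itemize}
Hypermultiplets and twisted hypermultiplets can be combined in both cases. We do not classify indefinite solutions on irregular bases, and all our statements concern the classical action.

Several of our exceptional solutions have appeared elsewhere. The same algebraic condition governs gauged supergravity on exceptional cosets, where most of the entries of Table~\ref{tab:exc} were found as admissible gaugings \cite{NS,dWHS,Kar}. The maximal subalgebras in that table are related to the conformal embeddings of \cite{AKMPP}. The definite solutions on homogeneous cones reproduce the shared orbits of Brylinski and Kostant \cite{BK}, as completed by Panyushev \cite{Pan}. What is new here is the completeness of the lists for arbitrary signature, the sum rule that proves it in the exceptional cases, and the homogeneity theorem.

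Section~2 recalls the constraint and its flat solutions. Sections~3 and~4 solve it on the classical and the exceptional cones. Section~5 treats definite embedding tensors on general bases. Section~6 adds twisted hypermultiplets, and section~7 draws the consequence for supergravity. The appendix contains the group theoretical data used in section~4.

\section{The $\cN=4$ constraint}

\subsection{Embedding tensors and moment maps}

Let $\cM=\R_+\times B$ be the hyperk\"ahler cone over a connected 3-Sasakian manifold, with radial coordinate $r$ and complex structures $\cJ_I$, $I=1,2,3$. Let $\s=\mathfrak{iso}(B)_0$ be the algebra of triholomorphic Killing vectors tangent to $B$. Their moment maps $\mu_I:\cM\to\s^*$ are homogeneous of degree two and form a triplet of the $Sp(1)$ generated by the vectors $\cJ_I\,r\partial_r$. The combination $\mu=\mu_2+i\mu_3$ is holomorphic for $\cJ_1$.

A \emph{gauging} is a real symmetric tensor $\Theta\in S^2\s$ whose image is a subalgebra $\g$ leaving $\Theta$ invariant. Any tensor in $S^2\mathfrak k$ which is invariant under a subalgebra $\mathfrak k$ is a gauging, since its image is an ideal of $\mathfrak k$. In particular, Lie algebra homomorphisms take gaugings to gaugings.

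The general $\cN=4$ target is a product $\cM\times\widetilde\cM$, and the moment maps of the two factors are the self-dual and anti-self-dual parts of the $\mu^{MN}$ of \cite{BCSS}. For $SO(4)$ one has $\boxplus=(\mathbf5,\mathbf1)\oplus(\mathbf1,\mathbf5)$. The criterion $T|_\boxplus=0$ thus reads
\begin{equation}\label{quintet}
\Theta(\mu_I,\mu_J)=f\,\delta_{IJ}
\end{equation}
for some function $f$ on $\cM$, together with the same equation on $\widetilde\cM$. We consider a single factor until section~6. Since $Sp(1)$ acts on $\cM$ and rotates the quintet, \eqref{quintet} is equivalent to
\begin{equation}\label{constraint}
\Theta(\mu,\mu)=0\qquad\text{on }\cM .
\end{equation}
A gauging which obeys \eqref{constraint} will be called a \emph{solution}.

\subsection{Flat targets}\label{sec:flat}

For $\cM=V\setminus\{0\}$ with $V=\mathbb H^n$ we have $\s=\usp(n)$. Equation \eqref{constraint} is then the odd Jacobi identity of a Lie superalgebra $\g_\C\oplus V$, whose invariant metric is built from $\Theta^{-1}$ and the symplectic form \cite{GW}. We need this known result in the following form (see also \cite{dMFM}).

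\medskip\noindent
\emph{A flat solution is a sum $\Theta=\sum_\alpha\Theta_\alpha$ of blocks $\Theta_\alpha\in S^2\usp(V_\alpha)$, with the $V_\alpha$ mutually orthogonal. Each block is, up to a free real factor, the inverse metric on the even part of one of}
\begin{equation}\label{kac}
\mathfrak{sl}(p|q)_{p>q},\quad \mathfrak{psl}(p|p),\quad \mathfrak{osp}(p|2q),\quad D(2,1;\alpha),\quad G(3),\quad F(4),
\end{equation}
\emph{and $V_\alpha$ is the odd part.}
\medskip

Indeed, split $V$ into irreducible quaternionic $\g$-modules $V_\alpha$. The terms of \eqref{constraint} that are quadratic in $V_\alpha$ and in $V_{\alpha'}$ vanish separately. The values of the moment map span $\usp(V_\alpha)^*_\C$, so the mixed components of $\Theta$ are zero.

Now take a single nonzero block. As $\g$ acts faithfully, $[V,V]=\g_\C$, and a nonzero ideal has a nonzero odd part $U$. If $U\neq V$, then $V=U\oplus U'$ with $U'\simeq U^*$. The algebra $[U,V]$ maps $V$ into $U$ and preserves $U'$. It therefore annihilates $U'$, hence also $U$, and must vanish. By invariance of the metric $\g$ then acts trivially on $U$ and $U'$, which is absurd. So the superalgebra is simple, and \eqref{kac} is Kac's list of those with reductive even part and an even invariant metric \cite{Kac}.

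Two features of \eqref{kac} will be used. The odd part is reducible over $\C$ only for $\mathfrak{sl}$, $\mathfrak{psl}$ and $\mathfrak{osp}(2|2q)$, and its two summands are isomorphic only for $\mathfrak{psl}(2|2)$. The block is definite only for $\mathfrak{osp}(1|2q)$.

\subsection{Homogeneous and regular bases}

Homogeneous 3-Sasakian manifolds correspond to the compact simple Lie algebras $\s$. The map $\mu$ identifies the cone with the minimal nilpotent orbit $\mathcal O\subset\s_\C$, or with its flat double cover if $\s=\usp(n)$ \cite{Swann,BGM}. The tensors $x\otimes x$, $x\in\mathcal O$, span the irreducible module $W\subset S^2\s_\C$ whose highest weight is twice the highest root. Hence \eqref{constraint} says that
\begin{equation}\label{top}
\Theta_W=0 .
\end{equation}

A complete base is \emph{regular} if $Sp(1)$ or $SO(3)$ acts freely on it, so that the quotient is a compact quaternionic K\"ahler manifold of positive curvature. Every such manifold is a symmetric Wolf space. This is due to Hitchin in dimension four \cite{Hit}, and is proved in all higher dimensions in the recent preprints \cite{OAI,HLW}. Complete regular bases are therefore homogeneous. This conclusion is the only use we make of \cite{OAI,HLW}.

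We regard $\Theta$ as a symmetric operator on $\s$, and write $P_{\mathfrak k}$ for the orthogonal projector onto a subalgebra $\mathfrak k$. On a simple ideal $\g_i\subset\g$ of Dynkin index $j_i$ the operator $\Theta$ is a constant $\theta_i$. The Chern--Simons level is $k_i=j_i/\theta_i$, up to a common normalization.

\section{The classical cones}

The case $\s=\usp(n)$ is the flat one. The other two series are hyperk\"ahler quotients of flat space, and it was noted in \cite{GW} that flat solutions descend to such quotients. We show that every solution arises in this way.

\subsection{The unitary series}

Here $\s=\su(n)$, $n\ge3$, and $\mathcal O$ consists of the nonzero matrices $u\otimes v$ with $u\in\C^n$, $v\in\C^{n*}$ and $v(u)=0$.

\medskip\noindent
\textbf{(A)} \emph{The solutions are obtained as follows. Choose an orthogonal splitting $\C^n=U_0\oplus U_1\oplus\dots\oplus U_s$, and for each $\alpha\ge1$ one of the tensors}
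\begin{equation}\label{ublocks}
\begin{aligned}
U_\alpha&=\C^p\otimes\C^q: &\widehat\Theta_\alpha&=qP_{\su(p)}-pP_{\su(q)}+(q-p)P_{\uu(1)},\\
U_\alpha&=\C^{2p}: &\widehat\Theta_\alpha&=P_{\usp(p)}-pP_{\uu(1)},
\end{aligned}
\end{equation}
\emph{on $\uu(U_\alpha)$, where $\uu(1)$ is the centre. Then $\Theta$ is the image of $\sum_\alpha\lambda_\alpha\widehat\Theta_\alpha$ under the projection $\uu(n)\to\su(n)$, with arbitrary real $\lambda_\alpha$.}
\medskip

Let $\Theta$ be a solution, viewed as an element of $S^2\uu(n)$, and let $\mathbf i$ be $i$ times the unit matrix. The polynomial $\Theta(u\otimes v,u\otimes v)$ has bidegree $(2,2)$ and vanishes on the irreducible quadric $v(u)=0$. Hence
\begin{equation}
\Theta(u\otimes v,u\otimes v)=2\,v(\mathbf iu)\,v(Au)
\end{equation}
for a unique matrix $A$. By uniqueness $A$ commutes with $\g$, and it is anti-Hermitian because $\Theta$ is real. The tensor
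\begin{equation}
\widehat\Theta=\Theta-\mathbf i\otimes A-A\otimes\mathbf i
\end{equation}
is thus invariant under $\g+\R\mathbf i+\R A$. It is a gauging, it projects to $\Theta$, and it vanishes on all $u\otimes v$. In other words, it is a flat solution on $\C^n\oplus\C^{n*}$ with gauge algebra inside $\uu(n)$. Conversely, the projection of such a flat solution agrees with it on traceless matrices, and so vanishes on $\mathcal O$.

Each block of $\widehat\Theta$ is the subspace on which one ideal of its gauge algebra acts nontrivially, so it has the form $U_\alpha\oplus U_\alpha^*$ with $U_\alpha\subset\C^n$. By section~\ref{sec:flat} it is of type $\mathfrak{sl}$, $\mathfrak{psl}$ or $\mathfrak{osp}(2|2p)$. These are the tensors \eqref{ublocks}, which proves (A). The same blocks label the flat $\cN=6$ theories \cite{ST}.

\subsection{The orthogonal series}

Here $\s=\so(n)=\Lambda^2\R^n$, $n\ge7$, and $\mathcal O$ consists of the bivectors $u\wedge v$ of totally null planes.

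\medskip\noindent
\textbf{(B)} \emph{The solutions are of two kinds.}
\begin{itemize}
\item[(i)] \emph{$\R^n=U_+\oplus U_-$ is an orthogonal splitting, with $U_-$ possibly zero, and $\Theta=\lambda(\Pi_+-\Pi_-)$, where $(U_+,\Pi_+)$ and $(U_-,\Pi_-)$ are any two entries of Table~\ref{tab:so}.}
\item[(ii)] \emph{$\Theta=\sum_\alpha\lambda_\alpha\star_\alpha$, where the $\star_\alpha$ are the Hodge operators of mutually orthogonal four-planes.}
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
$U$ & $\Pi$ & superalgebra\\\hline
$\R^m$ & $P_{\so(m)}$ & $\mathfrak{osp}(m|2)$\\
$\R^{2m}$, $m\ge3$ & $2P_{\su(m)}+(2-m)P_{\uu(1)}$ & $\mathfrak{sl}(m|2)$\\
$\R^{4m}$, $m\ge2$ & $4P_{\usp(m)}-2mP_{\usp(1)}$ & $\mathfrak{osp}(4|2m)$\\
$\R^4$ & $1+t\star$, \ $t\in\R$ & $D(2,1;\alpha)$, $\mathfrak{psl}(2|2)$\\
$\R^7$ & $\frac32P_{\g_2}$ & $G(3)$\\
$\R^8$ & $\frac43P_{\spin(7)}$ & $F(4)$\\\hline
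\end{tabular}
\caption{Building blocks for the orthogonal cones.}\label{tab:so}
\end{table}

The space $S^2\Lambda^2\R^n$ consists of Weyl tensors, which form $W$, of symmetric matrices, and of four-forms. Four-forms vanish on decomposable bivectors. Hence \eqref{top} holds if and only if there is a symmetric matrix $S$ with
\begin{equation}\label{KN}
\Theta(u\wedge v,u\wedge v)=S(u,u)(v,v)+S(v,v)(u,u)-2S(u,v)(u,v)
\end{equation}
for all $u,v$. This $S$ is unique, and so commutes with $\g$. Split $\R^n$ into orthogonal irreducible $\g$-modules $U_\alpha$ on which $S$ is a constant $s_\alpha$. For $u\in U_\alpha$ and $v\in U_{\alpha'}$ with $\alpha\ne\alpha'$, the bivector $u\wedge v$ is orthogonal to $\g$. Then \eqref{KN} gives
\begin{equation}\label{ss}
s_\alpha+s_{\alpha'}=0 .
\end{equation}
Either $S=0$, or there are at most two summands.

Next take $u,v\in U_\alpha\oplus U_{\alpha'}$. The mixed terms on the right of \eqref{KN} are proportional to \eqref{ss}, while on the left they are $2\Theta(u_\alpha\wedge v_\alpha,u_{\alpha'}\wedge v_{\alpha'})$. Therefore $\Theta=\sum_\alpha\Theta_\alpha$ with $\Theta_\alpha\in S^2\so(U_\alpha)$, and on $U_\alpha$
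\begin{equation}\label{gram}
\Theta_\alpha(u\wedge v,u\wedge v)=2s_\alpha\big[(u,u)(v,v)-(u,v)^2\big].
\end{equation}
Regard the pair $(u,v)$ as a point of the flat space $U_\alpha\otimes\C^2$. The moment map of $\so(U_\alpha)$ is $u\wedge v$, and the bracket in \eqref{gram} is proportional to the square of the moment map of the $\usp(1)$ acting on $\C^2$. Thus \eqref{gram} defines a flat solution. The $\usp(1)$ preserves each of its blocks and $U_\alpha$ is irreducible, so there is at most one block.

If $s_\alpha\ne0$, the even part of this block contains an ideal $\usp(1)$ under which the odd part is a sum of doublets. The members of \eqref{kac} with this property, familiar from $AdS_3$ supergravity \cite{HMS}, are those of Table~\ref{tab:so}. There $\Pi$ is normalized to $2s_\alpha=1$. If $s_\alpha=0$ and $\Theta_\alpha\ne0$, the odd part is two copies of the same module. The block is then $\mathfrak{psl}(2|2)$, that is, $U_\alpha=\R^4$ and $\Theta_\alpha\propto\star$, in agreement with the classification of Euclidean 3-Lie algebras \cite{three}. Conversely, (i) and (ii) obey \eqref{KN}. This proves (B).

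The coefficients in Table~\ref{tab:so} can be checked directly. For orthonormal $u,v$, the projection of $u\wedge v$ has squared norm $\frac12(1+\omega^2)$ on $\uu(m)$ and $\omega^2/m$ on its centre, where $\omega$ is the K\"ahler form evaluated on $(u,v)$. On $\usp(m)$ and $\usp(1)$ it has squared norm $\frac14(1+\sum_I\omega_I^2)$ and $\sum_I\omega_I^2/2m$. On $\g_2$ and $\spin(7)$ the values are $\frac23$ and $\frac34$.

\section{The exceptional cones}

No flat model is available for $\s=\g_2,\ff_4,\e_6,\e_7,\e_8$. We shall instead prove the following by a positivity argument.

\medskip\noindent
\textbf{(C)} \emph{Up to scale and automorphisms of $\s$, the nonzero solutions on the exceptional cones are $\Theta=P_\s$ and the entries of Table~\ref{tab:exc}.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}\hline
$\s$ & gauge algebra & eigenvalues $\theta_i$\\\hline
$\g_2$ & $\su(3)$ & $1$\\
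 & $\su(2)\oplus\su(2)^{(3)}$ & $(3,-1)$\\\hline
$\ff_4$ & $\so(p)\oplus\so(9-p)$, \ $5\le p\le9$ & $(1,-1)$\\
 & $\usp(3)\oplus\su(2)$ & $(1,-3)$\\
 & $\g_2\oplus\su(2)^{(8)}$ & $(3,-2)$\\
 & $\su(3)\oplus\su(3)^{(2)}$ & $(2,-1)$\\\hline
$\e_6$ & $\ff_4$ & $1$\\
 & $\so(p)\oplus\so(10-p)\oplus\uu(1)$, \ $5\le p\le10$ & $(3,-3,5-p)$\\
 & $\su(6)\oplus\su(2)$ & $(1,-3)$\\
 & $\su(5)\oplus\su(2)\oplus\uu(1)$ & $(3,-6,-2)$\\
 & $\g_2\oplus\su(3)^{(2)}$ & $(3,-2)$\\
 & $\su(3)\oplus\su(3)\oplus\su(3)$ & $\theta_1+\theta_2+\theta_3=0$\\\hline
$\e_7$ & $\e_6\oplus\uu(1)$ & $(1,-2)$\\
 & $\ff_4\oplus\su(2)^{(3)}$ & $(2,-3)$\\
 & $\so(p)\oplus\so(12-p)\oplus\su(2)$, \ $6\le p\le12$ & $(2,-2,6-p)$\\
 & $\su(6)\oplus\su(3)$ & $(1,-2)$\\
 & $\g_2\oplus\usp(3)$ & $(3,-2)$\\\hline
$\e_8$ & $\e_7\oplus\su(2)$ & $(1,-3)$\\
 & $\e_6\oplus\su(3)$ & $(1,-2)$\\
 & $\ff_4\oplus\g_2$ & $(2,-3)$\\
 & $\so(8)\oplus\so(8)$ & $(1,-1)$\\\hline
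\end{tabular}
\caption{All solutions with $0\ne\g\ne\s$ on the exceptional cones. Superscripts are Dynkin indices. The orthogonal pairs are embedded block-diagonally in $\so(9)$, $\so(10)$ and $\so(12)$. A factor with eigenvalue zero is not gauged.}\label{tab:exc}
\end{table}

\subsection{A sum rule}

Let $h$ be the dual Coxeter number of $\s$ and put $\ell=1+h/6$. We normalize the metric so that the Casimir of the adjoint representation is $2h$. For the five exceptional algebras \cite{Del}
\begin{equation}\label{deligne}
S^2\s=\mathbf1\oplus Y\oplus W,\qquad \dim\s=(2h+2)\,\frac{h-\ell}{\ell},
\end{equation}
where $Y=\mathbf{27},\mathbf{324},\mathbf{650},\mathbf{1539},\mathbf{3875}$. The Casimir takes the values $0$, $4h-4\ell$ and $4h+4$ on the three summands.

Write $\g=\bigoplus_i\g_i$, where each $\g_i$ is a simple ideal or a one-dimensional eigenspace of $\Theta$ in the centre. Set $d_i=\dim\g_i$ and
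\begin{equation}
\kappa_i=\frac{h_i}{\ell\,j_i}\quad(\g_i\text{ simple}),\qquad \kappa_i=0\quad(\g_i\text{ abelian}),
\end{equation}
with $h_i$ the dual Coxeter number of $\g_i$. We claim that for \emph{every} subalgebra $\g$ and all real $\theta_i$, the tensor $\Theta=\sum_i\theta_iP_{\g_i}$ obeys
\begin{equation}\label{sumrule}
Q\equiv\sum_id_i(1-\kappa_i)\,\theta_i^2+\frac1{2h+2}\Big(\sum_id_i\theta_i\Big)^2=\frac{\ell+1}{\ell}\,\tr\Theta_W^2 .
\end{equation}

To see this, let $t_a$ be an orthonormal eigenbasis of $\Theta$, and define $\Omega\Theta=\sum_a\ad t_a\circ\Theta\circ\ad t_a$. The Casimir on symmetric operators is $4h+2\Omega$. So $\Omega$ has eigenvalues $-2h$, $-2\ell$ and $2$ on the summands of \eqref{deligne}, and
\begin{equation}\label{one}
\tr\big(\Theta(\Omega+2\ell)\Theta\big)=(2\ell+2)\tr\Theta_W^2-2(h-\ell)\frac{(\tr\Theta)^2}{\dim\s}.
\end{equation}
On the other hand, the structure constants are totally antisymmetric and different ideals commute. Hence
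\begin{equation}\label{two}
\tr(\Theta\,\Omega\Theta)=-\sum_{b,c}\theta_b\theta_c\,|[t_b,t_c]|^2=-2\ell\sum_id_i\kappa_i\theta_i^2 .
\end{equation}
Inserting \eqref{two} and the dimension formula into \eqref{one} gives \eqref{sumrule}.

Thus $Q$ is a nonnegative quadratic form in the $\theta_i$, whose zeros are exactly the solutions. A nonnegative form vanishes precisely where its gradient does, so the constraint becomes
\begin{equation}\label{stationary}
(\kappa_i-1)\,\theta_i=\frac{\tr\Theta}{2h+2}\qquad\text{for all }i .
\end{equation}
By definition of $\g$, all the $\theta_i$ are nonzero.

\subsection{Solutions with nonzero trace}

If $\tr\Theta\ne0$, equation \eqref{stationary} is equivalent to
\begin{equation}\label{central}
\theta_i\propto\frac1{\kappa_i-1},\qquad\sum_i\frac{d_i}{\kappa_i-1}=2h+2 .
\end{equation}
The levels are then $k_i\propto h_i-\ell j_i$. The second equation states that the Sugawara central charges of $\g$ and $\s$ agree at level $-\ell$, which explains the overlap with \cite{AKMPP}.

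By \eqref{central} there is a simple ideal $\g_1$ with $\kappa_1>1$. Let $\cc$ be its centralizer in $\s$. Every ideal of $\cc$ has $\kappa<1$, since otherwise a traceless tensor supported on that ideal and on $\g_1$ would make $Q$ negative. For a subalgebra $\mathfrak a\subset\cc$ define
\begin{equation}
\gamma(\mathfrak a)=\tr_{\mathfrak a}(1-\kappa_{\mathfrak a})^{-1},\qquad\text{and put}\quad\beta=\frac{d_1}{\kappa_1-1}.
\end{equation}
Here $\kappa_{\mathfrak a}$ is the operator on $\mathfrak a$ with $2\ell\,(x,\kappa_{\mathfrak a}x)=-\tr_{\mathfrak a}(\ad x)^2$. Its eigenvalues are the numbers $\kappa$ of the ideals of $\mathfrak a$. We need two inequalities.

The first is
\begin{equation}\label{mono}
\gamma(\mathfrak a)<\gamma(\cc)\qquad\text{for }\mathfrak a\subsetneq\cc .
\end{equation}
Let $x$ be a unit eigenvector of $\kappa_{\mathfrak a}$. Restricting $\ad x$ to a subspace cannot increase its norm, so $(x,\kappa_{\mathfrak a}x)\le(x,\kappa_\cc x)<1$. By convexity of $(1-\kappa)^{-1}$ it follows that $(x,(1-\kappa_{\mathfrak a})^{-1}x)\le(x,(1-\kappa_\cc)^{-1}x)$. Sum over an eigenbasis of $\mathfrak a$ and complete it to an orthonormal basis of $\cc$. The extra terms are positive, which gives \eqref{mono}.

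The second is
\begin{equation}\label{bound}
\beta-\gamma(\cc)\ge2h+2 .
\end{equation}
Evaluate $Q$ on $\g_1\oplus\cc$, with $\theta_1=1/(\kappa_1-1)$ and with $\theta_i=y/(\kappa_i-1)$ on the ideals of $\cc$. Writing $\gamma=\gamma(\cc)$, we get
\begin{equation}
Q=-\beta+\gamma y^2+\frac{(\beta-\gamma y)^2}{2h+2}.
\end{equation}
At $y=\beta/(2h+2+\gamma)$ this equals $-\beta+\beta^2/(2h+2+\gamma)$, and $Q\ge0$ gives \eqref{bound}.

Now $\g=\g_1\oplus\mathfrak a$ with $\mathfrak a\subset\cc$, and \eqref{central} reads $\beta-\gamma(\mathfrak a)=2h+2$. By \eqref{mono} and \eqref{bound}, \emph{this holds if and only if $\mathfrak a$ is the full centralizer and \eqref{bound} is an equality}. The search over all subalgebras of $\s$ has been reduced to a search over simple ones with $h_1>\ell j_1$. These are few, and they are listed in the appendix together with $\beta$ and $\gamma$. The cases of equality, with the eigenvalues \eqref{central}, are $\g=\s$ and the entries of Table~\ref{tab:exc} with nonzero trace.

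\subsection{Traceless solutions}

If $\tr\Theta=0$, equation \eqref{stationary} requires $\kappa_i=1$ for all $i$. Thus $\g$ is semisimple, and it has at least two ideals because $\sum_id_i\theta_i=0$. Conversely, these conditions give $Q=0$. The simple subalgebras with $\kappa=1$ and their centralizers are listed in \eqref{critical}. Looking for further ones inside each centralizer, we find only
\begin{gather*}
\su(3)^{\oplus2},\ \ \su(3)^{\oplus3},\ \ \so(5)\oplus\so(5)\ \subset\ \e_6,\\
\so(6)\oplus\so(6),\ \ \g_2\oplus\usp(3)\ \subset\ \e_7,\qquad \so(8)\oplus\so(8)\ \subset\ \e_8 .
\end{gather*}
These are the remaining entries of Table~\ref{tab:exc}, and (C) is proved. The $\su(3)^{\oplus3}$ family is the gauging of the Higgs branch of $T_3$ with $\sum_i1/k_i=0$ found in \cite{ATT}.

\section{Definite embedding tensors on arbitrary bases}

We now drop regularity and restrict the signature instead.

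\medskip\noindent
\textbf{(D)} \emph{If a complete 3-Sasakian manifold $B$ admits a nonzero semidefinite solution $\Theta$, then its universal cover is homogeneous.}
\medskip

The base is Einstein with positive curvature, so its universal cover is compact. We pass to that cover, and assume that it is \emph{not} a round sphere. Then $\dim_\C\cM\ge4$. We may take $\Theta\ge0$, and use it to identify $\g^*$ with $\g$. In this section $\mu_I$ denotes the moment map of $\g$ alone. Equation \eqref{quintet} says that the three vectors $\mu_I\in\g$ are orthogonal and of equal length. In particular, they all vanish wherever $\mu$ does.

We shall use three standard facts. Dilations and $U(1)\subset Sp(1)$ combine into a holomorphic $\C^*$ action with $\mu(t\cdot p)=t^2\mu(p)$. The action of $\g$ complexifies, because $B$ is compact, and $\mu$ is equivariant. Finally, the K\"ahler form is exact, so $\cM$ has no compact complex subvarieties of positive dimension.

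\subsection{Two consequences of curvature}\label{sec:two}

First, \emph{$\cM$ carries no nonzero holomorphic function of degree one.} Such a function is harmonic, and restricts to an eigenfunction on $B$ with eigenvalue $\dim B$. By Obata's theorem \cite{Ob}, a compact Einstein manifold with Ricci curvature $\dim B-1$ and this eigenvalue is the round sphere.

Next, let $X_+,H,X_-$ be the standard generators of the $\mathfrak{sl}_2$ of a long root in a simple ideal of $\g_\C$. Decompose
\begin{equation}\label{dec}
\mu=aX_++bH+cX_-+\nu_1+\nu_0+\nu_{-1},
\end{equation}
where $\nu_k$ is orthogonal to $\mathfrak{sl}_2$ and has $H$-weight $k$. The function $q=b^2+ac$ is $SL(2,\C)$ invariant. We claim that \emph{$a$ has no multiple zero along a hypersurface.}

We begin by showing that the set $a=b=c=0$ contains no hypersurface $D$. Such a $D$ would be $SL(2,\C)$ invariant. At its smooth points $da,db,dc$ span at most a line, so the orbits there have complex dimension at most one. A one-dimensional orbit is a projective line, which is excluded. Hence $SU(2)$ fixes $D$ pointwise. But its fixed locus is a proper hyperk\"ahler submanifold, of complex codimension at least two.

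Now suppose that $a$ has a multiple zero along an irreducible hypersurface $D$. The flow of $X_+$ acts by $a\mapsto a-2sb-s^2c$. As $da=0$ on $D$, we have $b=0$, and so $q=0$, on $D$. By the previous paragraph $c$ is generically nonzero on $D$. The flow therefore moves $D$, and sweeps out an open set on which $q=0$. Thus $ac=-b^2$ everywhere. Since $a$ and $c$ share no hypersurface of zeros, all zeros of $a$ have even order. As $\cM$ is simply connected, $\sqrt a$ is then a holomorphic function of degree one, a contradiction.

\subsection{The moment map has no zeros}

Suppose that $\mu(p)=0$. Expanding $|\mu_1|^2=|\mu_2|^2$ to second order gives $|d\mu_1(w)|=|d\mu_2(w)|$ for all $w\in T_p\cM$. Take $w=\cJ_2K_\xi$, where $K_\xi$ is the Killing vector of $\xi\in\g$. Up to signs, the components along $\eta\in\g$ are
\begin{equation}
d\mu_2^\eta(w)=G(K_\eta,K_\xi),\qquad d\mu_1^\eta(w)=\omega_3(K_\eta,K_\xi)=\mu_3^{[\eta,\xi]}(p)=0,
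\end{equation}
with $G$ the metric and $\omega_3$ the third K\"ahler form. Hence $K_\xi(p)=0$.

So $\g$ fixes $p$, and it acts faithfully on $T_p\cM$. The quadratic terms of the moment maps at $p$ make $\Theta$ a definite flat solution on $T_p\cM$. By section~\ref{sec:flat} all blocks are of type $\mathfrak{osp}(1|2q)$. A long root $SU(2)$ thus acts on $T_p\cM$ as one complex doublet plus singlets. By the equivariant holomorphic Darboux theorem, $a$ is the square of a local coordinate. This contradicts section~\ref{sec:two}.

Therefore $|\mu|/r^2$ is bounded away from zero, and $\mu:\cM\to\g_\C\setminus\{0\}$ is proper. Its fibres are compact subvarieties, so they are finite. A central generator preserves these fibres and must vanish, so $\g$ is semisimple. Moreover, the $\mu_I$ are everywhere linearly independent. The only nontrivial element of $Sp(1)$ that can have fixed points is thus $\sigma=-1$.

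\subsection{Regularity and homogeneity}

We show that $\sigma$ acts trivially. The tool is the preimage of a Slodowy slice, with its Kazhdan grading \cite{GG}. Let
\begin{equation}
\Sigma=\{p\in\cM:\ a=1,\ b=0\}.
\end{equation}
The Poisson bracket of $a$ and $b$ is a nonzero multiple of $a$, so $\Sigma$ is a symplectic submanifold of complex codimension two. It is preserved by $\sigma$ and by the action $\lambda\ast p=\lambda\cdot\lambda^{-H}p$ of $\C^*$, and these commute. Under this action the symplectic form has weight two, and the components of the proper finite map
\begin{equation}
\pi=(\nu_1,\nu_0,\nu_{-1},c)\big|_\Sigma
\end{equation}
have weights $1,2,3,4$.

It follows that, as $\lambda\to0$, every point of $\Sigma$ tends to one of the finitely many points of $\pi^{-1}(0)$, which are fixed. At such a point all tangent weights are positive. Otherwise, in linearizing coordinates, a whole coordinate axis would lie in $\pi^{-1}(0)$. The symplectic form pairs the weights $k$ and $2-k$, so they all equal one. The linearizing coordinates extend by homogeneity to the basin of attraction of the fixed point. These basins are open and disjoint, and they cover $\Sigma$. Thus $\Sigma$ is a finite union of vector spaces, on each of which $\C^*$ acts by scalar multiplication.

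If $\sigma$ acts nontrivially on $\Sigma$, there is therefore a holomorphic function $y\ne0$ on $\Sigma$ which has weight one and is odd under $\sigma$. By properness and homogeneity,
\begin{equation}\label{est}
|y|\le C\big(|\nu_1|+|\nu_0|^{1/2}+|\nu_{-1}|^{1/3}+|c|^{1/4}\big)\qquad\text{on }\Sigma .
\end{equation}
For $p\in\cM$ with $a(p)\ne0$, choose a root $t^2=a(p)$ and define
\begin{equation}
\bar p=t^{-1}\cdot e^{(b/a)X_-}p\ \in\Sigma,\qquad \phi(p)=t\,y(\bar p).
\end{equation}
Since $y$ is odd, $\phi$ does not depend on the sign of $t$. It is a nonzero holomorphic function of degree one on $\{a\neq0\}$. From \eqref{dec},
\begin{equation}
\pi(\bar p)=\Big(\frac{\nu_1}a,\ \frac{\nu_0}a,\ \frac{a\nu_{-1}+b[X_-,\nu_1]}{a^2},\ \frac q{a^2}\Big),
\end{equation}
where the right-hand side is evaluated at $p$. Then \eqref{est} gives $|\phi|\le C'|a|^{-1/2}$ near any point where $a=0$. By section~\ref{sec:two}, $a$ is a local coordinate at generic points of its zero set, and the singularity of $\phi$ is removable there. Hartogs' theorem extends $\phi$ to all of $\cM$, contradicting section~\ref{sec:two}.

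So $\sigma$ is trivial on $\Sigma$. It commutes with $\C^*$ and with $SL(2,\C)$, so it is trivial on $\{a\ne0\}$ and hence on $\cM$. Therefore $SO(3)$ acts freely, and $\cM/\C^*$ is the twistor space of a compact quaternionic K\"ahler manifold of positive curvature. The components of $\mu$ are sections of its contact line bundle, and they define a finite map to projective space. By the theorem of Beauville \cite{Beau}, combined with LeBrun's uniqueness of the metric \cite{LeB}, a twistor space whose contact line bundle defines a generically finite map is that of a Wolf space. This proves (D), independently of \cite{OAI,HLW}. For related results on singular cones that are finite over a nilpotent orbit closure, see \cite{BK,Nam}.

\subsection{The definite models}

It remains to pick out the semidefinite tensors in sections 2--4. On flat space they gauge $\bigoplus_i\usp(n_i)$, acting on $\mathbb H^{n_0}\oplus\bigoplus_i\mathbb H^{n_i}$, with independent levels. On a curved cone with simply connected complete base, either $\g=\s$ or $\g\subset\s$ is one of
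\begin{gather}
\usp(n)\subset\su(2n),\qquad \so(n-1)\subset\so(n),\qquad \g_2\subset\so(7),\ \so(8),\nonumber\\
\spin(7)\subset\so(8),\ \so(9),\qquad \su(3)\subset\g_2,\qquad \so(8),\ \so(9)\subset\ff_4,\qquad \ff_4\subset\e_6 .
\end{gather}
This agrees with the shared orbit pairs of \cite{BK}, including the pair $\spin(7)\subset\so(9)$ added in \cite{Pan}. On a quotient of $B$ by a finite group $\Gamma$, one keeps the solutions whose gauge algebra is fixed by $\Gamma$.

The sign condition in (D) cannot be removed. The quotient of $\mathbb H^3$ by $U(1)$ with charges $(1,1,p)$, $p\ge2$, is a cone over a smooth, simply connected, inhomogeneous base \cite{BGM}. The indefinite $\mathfrak{sl}(2|1)$ solution on the first two hypermultiplets descends to it.

\section{Twisted hypermultiplets}

On $\cM\times\widetilde\cM$, a gauging is a tensor on $\s\oplus\tilde\s$. Its diagonal blocks $\Theta_1$ and $\Theta_2$ are its images under the two projections, and so are themselves gaugings. The constraint says exactly that both are solutions. Call their gauge algebras $\g(\Theta_1)$ and $\g(\Theta_2)$.

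\medskip\noindent
\textbf{(E)} \emph{All solutions on $\cM\times\widetilde\cM$ are obtained from a pair of solutions $\Theta_1,\Theta_2$ by two operations. One may pair off simple ideals of $\g(\Theta_1)$ with isomorphic ideals of $\g(\Theta_2)$ of the same level, and gauge the diagonals at that level. One may also add an arbitrary mixed term in $\mathfrak a\otimes\tilde{\mathfrak a}$, where $\mathfrak a\subset\s$ and $\tilde{\mathfrak a}\subset\tilde\s$ are abelian and commute with $\g(\Theta_1)$ and $\g(\Theta_2)$.}
\medskip

Indeed, a simple ideal of $\g$ contributes its inverse Killing form to $\Theta$, with a coefficient fixed by the level. Each projection either kills this ideal or embeds it with the same level, and different ideals have commuting images. The rest of $\Theta$ lives on the centre of $\g$, whose projections are $\mathfrak a$ and $\tilde{\mathfrak a}$. Conversely, both operations produce an invariant tensor and leave the diagonal blocks unchanged.

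For example, Table~\ref{tab:exc} gives an $\cN=4$ model with hypermultiplets on the $\e_8$ cone and twisted hypermultiplets on the $\e_7$ cone. Its gauge group is $F_4\times G_2\times SU(2)$, with levels $(3k,-2k,-6k)$.

\section{Relation to gauged supergravity}

The embedding tensor of maximal three-dimensional supergravity is an invariant tensor of the gauge algebra $\g\subset\e_{8(8)}$ which lies in $\mathbf1\oplus\mathbf{3875}$ \cite{NS}. This is a real form of \eqref{top}. Suppose that $\g$ is semisimple. After a conjugation, $\g_\C$ is the complexification of a subalgebra of compact $\e_8$, and $\Theta=\sum_i\theta_iP_{\g_i}$ with nonzero complex $\theta_i$. Equation \eqref{top} is linear in the $\theta_i$ with real coefficients, so the real and imaginary parts solve it separately. A generic real combination of the two has all eigenvalues nonzero, and (C) applies. Hence \emph{the complexified gauge algebra of any semisimple gauging of maximal supergravity is one of}
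\begin{equation}
E_8,\qquad E_7\oplus A_1,\qquad E_6\oplus A_2,\qquad F_4\oplus G_2,\qquad D_4\oplus D_4,
\end{equation}
\emph{with the coupling ratios of Table~\ref{tab:exc}.} All five types occur in \cite{NS}, where completeness was not claimed. The same argument applies to the $\cN=9,10,12$ theories \cite{dWHS}, with $\s=\ff_4,\e_6,\e_7$. We do not enumerate the real forms.

\section{Conclusions}

We have solved the condition $T|_\boxplus=0$ of \cite{BCSS} for $\cN=4$ in two settings. For complete regular bases the answer is given by the flat list together with (A), (B) and (C). For arbitrary complete bases and levels of one sign, (D) reduces the problem to the same lists. Statement (E) assembles these into models with both kinds of hypermultiplets. In each case the Lagrangian follows by inserting $\Theta$ into the formulas of \cite{BCSS}.

Two cases remain open: indefinite embedding tensors on irregular bases, and cones with singular base, such as general nilpotent orbits and class S Higgs branches. Both contain solutions, and neither is classified here.

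\appendix
\section{Simple subalgebras with $\kappa\ge1$}

The simple subalgebras of the exceptional Lie algebras, their indices and their centralizers are tabulated in \cite{Dyn,Min,LS}. Those with $h_1\ge\ell j_1$ all have index one. The proper ones with $\kappa_1>1$ are listed in Table~\ref{tab:cand}, from which
\begin{equation}
\beta=\frac{\ell\,d_1}{h_1-\ell},\qquad\gamma=\sum_{\cc_i\subset\cc}\frac{d_i}{1-\kappa_i}
\end{equation}
are computed. The orthogonal rows are treated together. They have $p+q=2\ell+4$, and $\so(p)\oplus\so(q)$ contributes
\begin{equation}
\ell\,\frac{p(p-1)-q(q-1)}{p-q}=\ell\,(2\ell+3)
\end{equation}
to $\beta-\gamma$. This includes $q\le4$, since $\so(3)$ has index two.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|c|}\hline
$\s$; $\ell$; $2h+2$ & $\g_1$ & $\cc$ & $\beta-\gamma$ & solution\\\hline
$\g_2$; $\frac53$; 10 & $\su(2)$ & $\su(2)^{(3)}$ & $15-5$ & yes\\
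 & $\su(3)$ & $0$ & $10$ & yes\\\hline
$\ff_4$; $\frac52$; 20 & $\so(p)$, $5\le p\le9$ & $\so(9-p)$ & $20$ & yes\\
 & $\su(3)$ & $\su(3)^{(2)}$ & $40-20$ & yes\\
 & $\usp(3)$ & $\su(2)$ & $35-15$ & yes\\
 & $\g_2$ & $\su(2)^{(8)}$ & $70/3-10/3$ & yes\\\hline
$\e_6$; 3; 26 & $\so(p)$, $6\le p\le10$ & $\so(10-p)\oplus\uu(1)$ & $27-1$ & yes\\
 & $\su(5)$ & $\su(2)\oplus\uu(1)$ & $36-10$ & yes\\
 & $\su(6)$ & $\su(2)$ & $35-9$ & yes\\
 & $\g_2$ & $\su(3)^{(2)}$ & $42-16$ & yes\\
 & $\ff_4$ & $0$ & $26$ & yes\\
 & $\usp(3)$ & $\su(2)$ & $63-9$ & no\\
 & $\usp(4)$ & $0$ & $54$ & no\\\hline
$\e_7$; 4; 38 & $\so(p)$, $7\le p\le12$ & $\so(12-p)\oplus\su(2)$ & $44-6$ & yes\\
 & $\su(6)$ & $\su(3)$ & $70-32$ & yes\\
 & $\ff_4$ & $\su(2)^{(3)}$ & $208/5-18/5$ & yes\\
 & $\e_6$ & $\uu(1)$ & $39-1$ & yes\\
 & $\su(5)$ & $\su(3)\oplus\uu(1)$ & $96-33$ & no\\
 & $\su(6)$ & $\su(2)\oplus\uu(1)$ & $70-7$ & no\\
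 & $\su(7)$ & $\uu(1)$ & $64-1$ & no\\
 & $\su(8)$ & $0$ & $63$ & no\\
 & $\usp(4)$ & $\uu(1)$ & $144-1$ & no\\\hline
$\e_8$; 6; 62 & $\ff_4$ & $\g_2$ & $104-42$ & yes\\
 & $\e_6$ & $\su(3)$ & $78-16$ & yes\\
 & $\e_7$ & $\su(2)$ & $133/2-9/2$ & yes\\
 & $\so(p)$, $9\le p\le16$ & $\so(16-p)$ & $90$ & no\\
 & $\su(7)$ & $\su(2)\oplus\uu(1)$ & $288-11/2$ & no\\
 & $\su(8)$ & $\su(2)$ & $189-9/2$ & no\\
 & $\su(8)$ & $\uu(1)$ & $189-1$ & no\\
 & $\su(9)$ & $0$ & $160$ & no\\\hline
\end{tabular}
\caption{Proper simple subalgebras with $\kappa_1>1$. A solution exists when $\beta-\gamma=2h+2$.}\label{tab:cand}
\end{table}

There are no subalgebras with $\kappa=1$ in $\g_2$ or $\ff_4$. In the other cases they are the following, with centralizers in brackets:
\begin{equation}\label{critical}
\begin{aligned}
\e_6:&\quad \su(3)\ [\su(3)\oplus\su(3)],\qquad \so(5)\ [\so(5)\oplus\uu(1)],\\
\e_7:&\quad \so(6)\ [\so(6)\oplus\su(2)],\qquad \g_2\ [\usp(3)],\\
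&\quad \usp(3)\ [\g_2],\qquad \usp(3)\ [\su(2)\oplus\su(2)^{(3)}],\\
\e_8:&\quad \su(6)\ [\su(3)\oplus\su(2)],\qquad \so(8)\ [\so(8)].
\end{aligned}
\end{equation}

\clearpage
\begin{thebibliography}{99}
\bibitem{BCSS} E.~Bergshoeff, S.~Cecotti, H.~Samtleben and E.~Sezgin, \emph{Superconformal sigma models in three dimensions}, arXiv:1002.4411.
\bibitem{GW} D.~Gaiotto and E.~Witten, arXiv:0804.2907.
\bibitem{HLLLP} K.~Hosomichi, K.-M.~Lee, S.~Lee, S.~Lee and J.~Park, arXiv:0805.3662.
\bibitem{KS} A.~Kapustin and N.~Saulina, arXiv:0904.1447.
\bibitem{FGGV} P.~Fr\'e, A.~Giambrone, P.~A.~Grassi and P.~Vasko, arXiv:1906.11672.
\bibitem{ATT} B.~Assel, Y.~Tachikawa and A.~Tomasiello, arXiv:2209.13984.
\bibitem{KLL} E.~Koh, S.~Lee and S.~Lee, arXiv:0907.1641.
\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint, September 2026.
\bibitem{HLW} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.
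\bibitem{NS} H.~Nicolai and H.~Samtleben, hep-th/0010076 and hep-th/0103032.
\bibitem{dWHS} B.~de Wit, I.~Herger and H.~Samtleben, hep-th/0307006.
\bibitem{Kar} P.~Karndumri, arXiv:1206.2150.
\bibitem{AKMPP} D.~Adamovi\'c, V.~G.~Kac, P.~M\"oseneder Frajria, P.~Papi and O.~Per\v se, arXiv:1509.06512 and arXiv:1702.06089.
\bibitem{BK} R.~Brylinski and B.~Kostant, J.\ Amer.\ Math.\ Soc.\ \textbf{7} (1994) 269.
\bibitem{Pan} D.~I.~Panyushev, arXiv:2410.09876.
\bibitem{dMFM} P.~de Medeiros, J.~Figueroa-O'Farrill and E.~M\'endez-Escobar, arXiv:0908.2125.
\bibitem{Kac} V.~G.~Kac, Adv.\ Math.\ \textbf{26} (1977) 8.
\bibitem{Swann} A.~Swann, Math.\ Ann.\ \textbf{289} (1991) 421.
\bibitem{BGM} C.~P.~Boyer, K.~Galicki and B.~M.~Mann, J.\ reine angew.\ Math.\ \textbf{455} (1994) 183.
\bibitem{Hit} N.~J.~Hitchin, Proc.\ London Math.\ Soc.\ \textbf{43} (1981) 133.
\bibitem{ST} M.~Schnabl and Y.~Tachikawa, arXiv:0807.1102.
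\bibitem{HMS} M.~Henneaux, L.~Maoz and A.~Schwimmer, hep-th/9910013.
\bibitem{three} P.-A.~Nagy, arXiv:0712.1398; G.~Papadopoulos, arXiv:0804.2662; J.~P.~Gauntlett and J.~B.~Gutowski, arXiv:0804.3078.
\bibitem{Del} P.~Deligne, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I \textbf{322} (1996) 321.
\bibitem{Ob} M.~Obata, J.\ Math.\ Soc.\ Japan \textbf{14} (1962) 333.
\bibitem{GG} W.~L.~Gan and V.~Ginzburg, Int.\ Math.\ Res.\ Not.\ (2002) 243.
\bibitem{Beau} A.~Beauville, Comment.\ Math.\ Helv.\ \textbf{73} (1998) 566.
\bibitem{LeB} C.~LeBrun, Int.\ J.\ Math.\ \textbf{6} (1995) 419.
\bibitem{Nam} Y.~Namikawa, arXiv:1707.02825.
\bibitem{Dyn} E.~B.~Dynkin, Mat.\ Sbornik \textbf{30} (1952) 349.
\bibitem{Min} A.~N.~Minchenko, Trans.\ Moscow Math.\ Soc.\ \textbf{67} (2006) 225.
\bibitem{LS} M.~W.~Liebeck and G.~M.~Seitz, Mem.\ Amer.\ Math.\ Soc.\ \textbf{121} (1996), no.~580.
\end{thebibliography}

\end{document}
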